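\documentclass[10pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[vmargin=1in,hmargin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\eg}{\widetilde{g}_4}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Bl}{Bl}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

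\title{Homological conditions and the equivariant slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyle and Chen asked whether a homological condition can force a strongly invertible knot to be equivariantly topologically slice, as Alexander polynomial one does for ordinary knots. We show that the answer is no for homology twisted by any amenable group or by any finite-dimensional representation. On the other hand, Freedman's theorem has an equivariant version which is off by exactly one: if a certain two-variable Alexander polynomial is trivial, then the knot bounds an invariant locally flat punctured torus. This is the first case of a genus bound in terms of a Blanchfield form over the Klein bottle group. As a corollary, we find a strongly invertible knot all of whose positive multiples have equivariant topological slice genus one. Both the obstruction and the construction use equivariant intersection forms.
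\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ be the rotation of $S^3$ through the angle $\pi$ about a great circle $A$. A knot $K$ is \textit{strongly invertible} if $\tau(K)=K$ and $K$ meets $A$ in two points. An \textit{equivariant slice surface} for $K$ is an oriented, locally flat surface in $D^4$ with boundary $K$ which is preserved, together with a normal bundle, by a locally linear extension of $\tau$ (Definition \ref{slicedef}). The least genus of such a surface is the \textit{equivariant topological slice genus} $\eg(K)$. The knot is \textit{equivariantly slice} if $\eg(K)=0$.

Freedman proved that knots with Alexander polynomial one are topologically slice \cite[Theorem 11.7B]{FQ}, and Boyle--Chen \cite{BC} proved the equivariant version for strongly negative amphichiral knots. For strong inversions the corresponding statement is false. Sakuma's $\eta$-polynomial \cite{Sakuma} obstructs equivariant sliceness and can be nonzero when $\Delta_K=1$; see \cite{BI}, \cite{MP} and \cite[Appendix A]{BDMS}. Boyle and Chen therefore asked whether some other homological condition guarantees that a strongly invertible knot is equivariantly slice \cite[Question 1.7]{BC}.

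We show that no condition of the usual kinds does so, and that one of them does guarantee genus at most one.

The image of $K\cup A$ in $S^3/\tau\cong S^3$ is a $\theta$-curve. Let $X_K$ be its exterior. The exterior of $K$ with its involution, and the exteriors of the links obtained by resolving $K\cup A$, are recovered from $X_K$ by taking covers and gluing standard pieces to the boundary. So we take a homological condition to be a condition on the twisted homology of $X_K$, together with its boundary and duality structure. Let $F$ be the free group of rank two carried by the pair of pants in $\partial X_K$ around a vertex.

Fix a $\Z[\pi_1X_K]$-module $V$. A strongly invertible knot $K'$ is a \textit{$V$-homology copy} of $K$ if there is a degree one map $f\colon X_{K'}\to X_K$ which restricts to a homeomorphism of boundaries, matching corresponding edges and vertices, and which induces an isomorphism
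\[ H_*(X_{K'};f^*V)\longrightarrow H_*(X_K;V).\]
Thus homology with coefficients in $V$ does not distinguish $K'$ from $K$.

\begin{maintheorem}\label{thmA}
Let $K$ be a strongly invertible knot, and let $V$ be a $\Z[\pi_1X_K]$-module on which the ring $\Z[F]$ does not act faithfully. Then $K$ has a $V$-homology copy which is not equivariantly slice. The hypothesis holds for every finite direct sum of modules of the following two kinds:
\begin{enumerate}[(a)]
\item modules over a quotient of $\pi_1X_K$ with no nonabelian free subgroup, such as an amenable quotient;
\item representations $\pi_1X_K\to \mathrm{GL}_n(\Bbbk)$, for any $n$ and any commutative ring $\Bbbk$.
\end{enumerate}
\end{maintheorem}

So a homological condition with such coefficients, if it holds for any knot at all, holds for a knot which is not equivariantly slice. This covers the Blanchfield form with its involution \cite{MP,DiPrisa}, multivariable Alexander modules, and any finite collection of twisted or higher-order Alexander modules.

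\begin{rmk}[\textbf{Scope of Theorem \ref{thmA}}]
Theorem \ref{thmA} does not apply to faithful modules such as $\Z[F]$ itself, and we do not decide that case. Boyle and Chen observed that their question is related to the slicing of links \cite[Section 1.2]{BC}. We show in Proposition \ref{faithful} that a positive answer for the unknot with $\Z[F]$ coefficients would make the Whitehead double of the Borromean rings slice in a $\Z/2$-homology ball. According to the recent preprint \cite{OpenAI}, groups containing $F$ are not good in the sense of Freedman--Quinn. Granting this, case (a) contains every coefficient group for which the disk embedding theorem holds. Our proofs do not use \cite{OpenAI}.

The invariant normal bundle in our definition is automatic in the smooth category, but it is not spelled out in the definition in \cite{MP}. Our lower bounds use it. We make no claim about invariant disks which are wild relative to the fixed set.
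\end{rmk}

\noindent\textbf{Freedman's theorem up to genus one.} Attach an invariant, orientation-compatible band to $K$ along one of the two arcs of $A\setminus K$. This produces a two-component link $L$ disjoint from $A$. We call $L$ a \textit{unit resolution} of $K$ if the band is twisted so that each component has linking number $\pm1$ with $A$. It differs from the butterfly link of Boyle--Issa \cite{BI} only in the twisting. Regard $L$ as a link in the $0$-surgery $S^1\times S^2$ on $A$. Its exterior has first homology $\Z^2$, so it has a two-variable Alexander polynomial $\nabla_L(s,t)$.

\begin{maintheorem}\label{thmB}
If a strongly invertible knot $K$ has a unit resolution $L$ with $\nabla_L\doteq 1$, then $\eg(K)\leq 1$.
\end{maintheorem}

The involution makes the Alexander module of $L$ into a module over the Klein bottle group
\[\Gamma=\langle a,t \mid ata^{-1}=t^{-1}\rangle,\qquad s=a^2,\]
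and this module carries a Blanchfield form $\Bl_L$ (Section \ref{secKlein}). Theorem \ref{thmB} is the case $k=0$ of the following bound.

\begin{maintheorem}\label{thmC}
Let $L$ be a unit resolution of $K$. Suppose that $\Bl_L$ is presented by a Hermitian $2k\times 2k$ matrix over $\Z[\Gamma]$ which becomes $\left(\begin{smallmatrix}0&I_k\\ I_k&0\end{smallmatrix}\right)$ on setting $t=1$. Then $K$ has an equivariant slice surface of genus $2k+1$ for the linear involution of $D^4$.
\end{maintheorem}

The closest precedent for Theorem \ref{thmB} is the theorem of Davis \cite{Davis} that a two-component link with Alexander polynomial one is concordant to the Hopf link. Theorem \ref{thmC} is an equivariant counterpart of a bound of Feller--Lewark \cite{FL}.

\vspace{0.2cm}

\noindent\textbf{Multiples of bounded genus.} Miller and Powell \cite{MP} found slice knots whose equivariant genus grows linearly under equivariant connected sum. Combining our obstruction with Theorem \ref{thmB} gives the opposite behaviour.

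\begin{maincorollary}\label{corD}
There is a strongly invertible knot $K$ such that, for every $m\geq1$, the equivariant connected sum $\#^mK$ satisfies $\eg(\#^mK)=1$ and has smooth slice genus at least $m$.
\end{maincorollary}

The proof also shows that Theorem \ref{thmB} is sharp. Livingston \cite{LivStable} asked whether a knot of stable 4-genus zero must have finite concordance order. By Corollary \ref{corD}, the equivariant topological version of this question has a negative answer.

\subsection{General overview}

\subsubsection{Theorem \ref{thmA}} Choose a nonzero $x\in\Z[F]$ which annihilates $V$. We do surgery on a null-homotopic curve near a vertex of the $\theta$-curve, chosen so that the equivariant intersection form of the trace is $1-2x\ol x$. This element acts on $V$ as the identity, so the result is a $V$-homology copy. Its image over a suitable finite $2$-group is not positive definite, and the resulting signature defect obstructs an equivariant slice disk. Signature defects of $p$-group covers are a standard tool in link concordance; see Levine \cite{LevEta} and Cha \cite{Cha}.

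\subsubsection{Theorems \ref{thmB} and \ref{thmC}} The group of the quotient of an equivariant slice disk and the fixed disk always contains $F$. The quotient of an invariant punctured torus, however, can be a M\"obius band. Its crosscap imposes the relation $ata^{-1}=t^{-1}$, which replaces $F$ by the good group $\Gamma$. We build the exterior of a M\"obius band by surgery over $\Gamma$, with the given matrix as its equivariant intersection form. After adding $k$ trivial tubes, the form contains a hyperbolic form of rank $2k$. Removing it leaves a surface in $S^1\times D^3$, which we lift to $D^4$. Obstructions to M\"obius bands in $S^1\times D^3$ were studied by Feller--Golla \cite{FG}.

\subsection{Outline of the paper} Section \ref{secTheta} describes the quotient of an equivariant slice disk exterior. Section \ref{secObstruct} proves Theorem \ref{thmA}. Section \ref{secKlein} defines $\nabla_L$ and $\Bl_L$. Section \ref{secConstruct} proves Theorems \ref{thmB} and \ref{thmC} and Corollary \ref{corD}.

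\section{Strongly invertible knots and $\theta$-curves}\label{secTheta}

All 4-manifolds are topological and oriented. Group rings carry the involution $\ol g=g^{-1}$. Equivariant intersection forms satisfy $\lambda(ru,r'v)=r\lambda(u,v)\ol{r'}$.

\subsection{Equivariant slice surfaces}

\begin{defn}\label{slicedef}
Let $\widehat\tau$ be a locally linear involution of $D^4$ extending $\tau$. An \textit{equivariant slice surface} for $K$ is a compact, connected, oriented, locally flat, properly embedded surface $S\subset D^4$ with $\partial S=K$ and $\widehat\tau(S)=S$, which has a normal disk bundle on which $\widehat\tau$ acts by linear bundle maps. The bundle is required to restrict to a smooth tubular neighbourhood of $K$. The genus $\eg(K)$ is the minimum over all $\widehat\tau$ and $S$.
\end{defn}

Write $\ol A$ and $\ol K$ for the images of $A$ and $K$ in $S^3/\tau$. Then $\ol A$ is an unknot and $\ol K$ is an arc with its ends on $\ol A$. Conversely, any such arc lifts to a strongly invertible knot in the double cover branched over $\ol A$. Equivariant connected sum corresponds to the sum of $\theta$-curves at a vertex \cite{Sakuma}.

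Let $X_K$ be the exterior of $\ol A\cup\ol K$, and let $\Sigma\subset\partial X_K$ be the pair of pants around one vertex. The group $F=\pi_1\Sigma$ is free on a meridian $a$ of $\ol A$ and a meridian $\mu$ of $\ol K$. By Alexander duality, $\Sigma\to X_K$ is an integral homology equivalence. For the standard unknot $U$ we have $X_U=\Sigma\times I$.

\subsection{Closures} A \textit{closure} of $X_K$ is a closed manifold $X_K\cup(\Sigma\times I)$, where the boundaries are glued by a homeomorphism which is the identity from $\Sigma\times\{0\}$ to $\Sigma$.

\begin{lemma}\label{closure}
Up to isotopy, at most one gluing gives a closure with $b_1=2$.
\end{lemma}

\begin{proof}
Let $m_1,m_2,m_3$ be the boundary circles of $\Sigma$. Any two of them form a basis of $H_1(X_K)$. For $i=1,2$, choose disjoint arcs $\alpha_i\subset\Sigma$ from $m_i$ to $m_3$, and let $d_i=\alpha_i\times I$. A closure has $b_1=2$ exactly when $\partial d_1$ and $\partial d_2$ vanish in $H_1(X_K)$.

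Two gluings differ by a homeomorphism of a pair of pants which fixes the boundary, hence by a product of $n_j$ Dehn twists about each $m_j$. Up to sign, this changes $[\partial d_i]$ by $n_im_i-n_3m_3$. Both changes vanish only if $n_1=n_2=n_3=0$.
\end{proof}

\begin{proposition}\label{exterior}
If $K$ is equivariantly slice, then a closure of $X_K$ bounds a compact 4-manifold $W$ for which $\Sigma\to W$ is an integral homology equivalence. This closure has $b_1=2$.
\end{proposition}

\begin{proof}
Let $D$ be an equivariant slice disk. By Smith theory, the fixed set $P$ of $\widehat\tau$ is a locally flat disk. So $\ol B=D^4/\widehat\tau$ is a manifold with boundary $S^3$. It is simply connected because $\widehat\tau$ has a fixed point, and rationally acyclic by transfer. By duality it is contractible.

The involution of $D$ reverses orientation, so it is conjugate to a reflection. Write $D=I\times[-1,1]$, with fixed arc $I\times\{0\}$. As $D$ is equivariantly contractible, its normal bundle is $D\times D^2$, with $\widehat\tau$ acting by a reflection on each factor. Outside this bundle $P$ consists of two disks. Their images $P_1,P_2\subset\ol B$ have normal bundles extending standard ones on their boundaries \cite[Theorem 9.3A]{FQ}. Let $\mathcal N$ be the union of these two bundles with $(D\times D^2)/\widehat\tau$. It is contractible. Let $W$ be the closure of $\ol B\setminus\mathcal N$, and put $H=W\cap\mathcal N$, so that $\partial W=X_K\cup H$.

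The quotient of $[-1,1]\times S^1$ by the involution is a disk with two branch points. Removing neighbourhoods of these points leaves $\Sigma$. Hence $D\times S^1$ contributes $I\times\Sigma$ to $H$. The remaining pieces $P_i\times S^1$ are collars on two of the annuli in $I\times\partial\Sigma$. Thus $H\cong\Sigma\times I$ and $\partial W$ is a closure of $X_K$.

The Mayer--Vietoris sequence of $\ol B=W\cup\mathcal N$ shows that $H\to W$ is a homology equivalence. Finally, $H_1(\Sigma)\to H_1(\partial W)$ is onto for any closure, and it is injective because $H_1(\Sigma)\to H_1(W)$ is.
\end{proof}

\section{Obstructing equivariant slice disks via the equivariant intersection form}\label{secObstruct}

In this section we modify a $\theta$-curve near a vertex, in a way which a given coefficient module does not detect and a finite $2$-group does.

\subsection{Surgery curves with prescribed self-linking} Let $\gamma\subset\Sigma\times I$ be a based, null-homotopic knot with framing $+1$. In the trace of surgery on $\gamma$, the core of the 2-handle and a null-homotopy form a sphere $S_\gamma$. Set
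\[\ell(\gamma)=\lambda(S_\gamma,S_\gamma)\in\Z[F].\]
A crossing change of $\gamma$ is specified by a framed arc with its ends on $\gamma$. Since $\gamma$ is null-homotopic, the arc determines an element $g\in F$, up to inversion. The crossing change adds one double point to $S_\gamma$. If the framing is kept at $+1$, then $\ell(\gamma)$ changes by $\pm(g+g^{-1}-2)$. Every $g$ and both signs occur.

Let $\Sigma^+$ be the annulus obtained by capping the boundary circle $\mu$ of $\Sigma$. Let $\mathcal I$ be the kernel of $\Z[F]\to\Z[\pi_1\Sigma^+]=\Z[a^{\pm1}]$. The next lemma is a variant of Levine's surgery construction of knots with a given polynomial \cite{LevPoly}.

\begin{lemma}\label{curve}
For each $x\in\mathcal I$ there is a null-homotopic knot $\gamma\subset\Sigma\times I$ which bounds an embedded disk in $\Sigma^+\times I$ and satisfies $\ell(\gamma)=1-2x\ol x$.
\end{lemma}

\begin{proof}
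The element $-x\ol x$ lies in $\mathcal I$. So it is a finite sum of differences $g-g'$, where $g$ and $g'$ agree modulo the normal closure of $\mu$. Start with a small unknot, for which $\ell=1$. It suffices to change $\ell$ by $(g-g')+\ol{(g-g')}$ without changing the isotopy class in $\Sigma^+\times I$.

First make a positive crossing change with element $g$, obtaining $\gamma_1$ from $\gamma$. It is undone by a negative crossing change along a short framed arc $\alpha$. Band $\alpha$ to small meridians of the cap, along paths in $(\Sigma\times I)\setminus\gamma_1$, to obtain an arc $\alpha'$ with element $g'$. The framed arcs $\alpha$ and $\alpha'$ are isotopic in $\Sigma^+\times I$ by an isotopy fixing $\gamma_1$. So the negative crossing change along $\alpha'$ gives a knot isotopic to $\gamma$ in $\Sigma^+\times I$. The total change in $\ell$ is $(g+g^{-1}-2)-(g'+g'^{-1}-2)$.
\end{proof}

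Stack $m$ copies of $(\Sigma\times I,\gamma)$ to obtain a $(+1)$-framed link $\gamma(x,m)\subset\Sigma\times I$. Its components are null-homotopic in disjoint layers. So the $m$ spheres in its trace have intersection matrix $(1-2x\ol x)I_m$.

The degree one map in the next lemma is that of Boileau--Wang \cite{BW}.

\begin{lemma}\label{invisible}
Let $Y$ be a compact, connected, oriented 3-manifold containing $\Sigma\times I$. Let $V$ be a $\Z[\pi_1Y]$-module annihilated by $x\in\mathcal I$, and let $Y'$ be the result of surgery on $\gamma(x,m)$. Then there is a degree one map $f\colon Y'\to Y$, equal to the identity on the boundary, which induces an isomorphism on homology with coefficients in $V$.
\end{lemma}

\begin{proof}
Let $T$ be the trace of the surgery. The null-homotopies extend the projection $Y\times I\to Y$ to a retraction $r\colon T\to Y$. Put $f=r|_{Y'}$. We have $T\simeq Y\vee\bigvee^mS^2$, and $r$ collapses the spheres. Thus $H_*(T;V)=H_*(Y;V)\oplus V^m$, where $V^m=\ker r_*$ lies in degree two.

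Turning the handles over shows that $H_*(T,Y';V)=V^m$, also in degree two. The map from $\ker r_*$ to this group is given by the intersection matrix, which acts as the identity. By the exact sequence of the pair, $H_*(Y';V)$ maps isomorphically onto $H_*(T;V)/\ker r_*=H_*(Y;V)$.
\end{proof}

\subsection{A signature defect} Identify $\Sigma\times I$ with the part of $X_K$ in a thin spherical shell around the chosen vertex. Then $\Sigma^+\times I$ is disjoint from $\ol A$, so $\gamma(x,m)$ is an unlink split from $\ol A$. Surgery on it returns $S^3$ and leaves $\ol A$ unknotted. The new position of $\ol K$ therefore defines a strongly invertible knot, which we denote by $K(x,m)$.

We use the following two results.

\begin{theorem}\label{tools}
\leavevmode
\begin{enumerate}[(a)]
\item Let $X\to X'$ be an integral homology equivalence of connected spaces. Every homomorphism from $\pi_1X$ to a nilpotent group factors uniquely through $\pi_1X'$.
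\item The signature of closed oriented topological 4-manifolds is multiplicative under finite covers.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Stallings' theorem \cite{Stallings}. For (b), see \cite{Schafer}.
\end{proof}

\begin{proposition}\label{notslice}
Suppose that $K$ is equivariantly slice. If $0\neq x\in\mathcal I$ and $m\geq1$, then $K(x,m)$ is not equivariantly slice.
\end{proposition}

\begin{proof}
Suppose that $K'=K(x,m)$ is equivariantly slice. Let $W$ and $W'$ be the manifolds given by Proposition \ref{exterior} for $K$ and $K'$. Apply Lemma \ref{invisible} with $V=\Z$. It shows that any given gluing produces closures of $X_K$ and $X_{K'}$ with the same homology. By Lemma \ref{closure}, the closures $\partial W$ and $\partial W'$ use the same gluing. So $\partial W'$ is obtained from $\partial W$ by surgery on $\gamma(x,m)$. Let $T$ be the trace, and form the closed manifold
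\[Z=W\cup T\cup -W'.\]
Since $H_2(W)=H_2(W')=0$, Novikov additivity gives $\sigma(Z)=\sigma(T)=m$.

Free groups are residually finite $2$-groups. Choose a surjection $\psi\colon F\to Q$ onto a finite $2$-group which is injective on the support of $x=\sum x_gg$. By Theorem \ref{tools}(a), $\psi$ extends over $\pi_1W$ and over $\pi_1W'$. The first extension continues over $T$, because the surgery curves are null-homotopic. The two extensions agree on $\pi_1X_{K'}$ by uniqueness, and this group surjects onto $\pi_1\partial W'$. We obtain a $Q$-cover
\[\widetilde Z=\widetilde W\cup\widetilde T\cup-\widetilde W'.\]

The module $\mathbb F_2[Q]$ has a filtration whose quotients are trivial modules, and $H_*(W,\Sigma;\mathbb F_2)=0$. Hence $H_*(\widetilde W,\widetilde\Sigma;\mathbb F_2)=0$. The integral homology is finitely generated, so the same holds over $\Q$. Thus $H_2(\widetilde W;\Q)=0$, and likewise $H_2(\widetilde W';\Q)=0$. Therefore $\sigma(\widetilde Z)=\sigma(\widetilde T)$.

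Modulo classes from the boundary, which lie in the radical, $H_2(\widetilde T)$ is spanned by the $m|Q|$ lifts of the spheres. The self-intersection of each lift is the coefficient of the identity in $\psi(1-2x\ol x)$. By the choice of $\psi$, this is
\[1-2\sum_g x_g^2<0.\]
The form is therefore not positive definite, and $\sigma(\widetilde Z)<m|Q|=|Q|\sigma(Z)$. This contradicts Theorem \ref{tools}(b).
\end{proof}

\subsection{Unfaithful coefficients} We can now prove the first main result.

\begin{proof}[Proof of Theorem \ref{thmA}]
If $K$ is not equivariantly slice, it is itself the required copy. Otherwise choose a nonzero $x_0\in\Z[F]$ which annihilates $V$, and put $x=(1-\mu)x_0$. Then $x$ lies in $\mathcal I$ and annihilates $V$. It is nonzero because $\Z[F]$ is a domain. The knot $K(x,1)$ is a $V$-homology copy of $K$ by Lemma \ref{invisible}, and it is not equivariantly slice by Proposition \ref{notslice}.

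It remains to check the listed modules. In case (a), some $g\neq1$ in $F$ acts trivially, and we take $x_0=g-1$. In case (b), choose $g_1,\dots,g_{2n}\in F$ which freely generate a subgroup, and take
\[x_0=\sum_{\pi\in S_{2n}}\mathrm{sgn}(\pi)\,g_{\pi(1)}\cdots g_{\pi(2n)}.\]
This element is nonzero, and it acts as zero by the Amitsur--Levitzki identity \cite{AL}. For a finite direct sum, multiply the elements chosen for the summands.
\end{proof}

\subsection{Faithful coefficients} Recall that $\pi_1X_U=F$. The case left open by Theorem \ref{thmA} contains a well-known link slicing problem.

\begin{proposition}\label{faithful}
There is a $\Z[F]$-homology copy $K$ of $U$ with the following property. If $K$ is equivariantly slice, then the untwisted Whitehead double of the Borromean rings bounds disjoint locally flat disks in a $\Z/2$-homology 4-ball. If the involution is linear, this ball is $D^4$.
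\end{proposition}

\begin{proof}
The doubled link is a good boundary link \cite{Freedman82}: its components bound disjoint, mutually unlinked Seifert surfaces with matrices $\left(\begin{smallmatrix}0&1\\0&\pm1\end{smallmatrix}\right)$. Open it up to a boundary string link $\beta$ compatible with these surfaces. The surfaces define a map from the exterior of $\beta$ to that of the trivial string link, which is a homeomorphism on the boundary. The Seifert matrices show, by the usual Mayer--Vietoris calculation, that the induced free cover is acyclic. So the map is a homology equivalence for all local coefficients.

Thicken a tripod to a ball which misses $\ol A$ and meets $\ol U$ in three parallel arcs. Choose the tripod so that the meridians of these arcs, joined inside the ball, are $\mu$, $a\mu a^{-1}$ and $a^2\mu a^{-2}$. Define $K$ by inserting $\beta$ in the ball. By Mayer--Vietoris, $K$ is a $\Z[F]$-homology copy of $U$.

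Close $\ol K$ along a push-off of an edge of $\ol A$ to get a knot $J_0$ with $\lk(J_0,\ol A)=0$. Suppose $K$ is equivariantly slice, and use the notation of Proposition \ref{exterior}. Take an arc in $\Sigma$ joining the boundary circles of the two edges involved. Its product with $I$ is a disk in $H\subset\ol B$ which misses the image of $P$. Its boundary has linking number zero with $\ol A$, so it is $J_0$. The 4-fold cyclic cover of $\ol B$ branched over the image of $P$ is a $\Z/2$-homology ball, and it is $D^4$ in the linear case. In it, the four lifts of $J_0$ bound disjoint disks.

Before the insertion of $\beta$, these lifts form an unlink, and each lift of the ball meets three consecutive components. Delete one component. What remains is a three-component unlink into which we have inserted $\beta$ once, and two-component substring links of $\beta$ three times. Inserting a string link into distinct components of a link is a band sum with a split copy of its closure. The two-component closures are unlinks. So the remaining link is concordant to the closure of $\beta$.
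\end{proof}

\section{The Blanchfield form over the Klein bottle group}\label{secKlein}

We now define the invariants in Theorems \ref{thmB} and \ref{thmC}. Write $R=\Z[\Gamma]$ and $\Lambda=\Z[s^{\pm1},t^{\pm1}]\subset R$.

\subsection{Unit resolutions} Attach an invariant band to $K$ whose core is an arc of $A\setminus K$, compatibly with the orientation of $K$. The resulting link is $L=L_1\cup\tau L_1$. A full twist in the band changes $\lk(L_1,A)$ by $\pm1$, so unit resolutions exist. Fix one. Its image $J\subset S^3/\tau$ is a knot with $\lk(J,\ol A)=\pm2$.

For the linear involution of $D^4$, the exterior of the fixed disk is $S^1\times D^3$. The involution acts freely on it, and the quotient is again $S^1\times D^3$. We regard $J$ as a knot in the boundary $S^1\times S^2$ of the quotient. Let $M$ be its exterior. The exterior $\widehat M$ of $L$ in $S^1\times S^2$ is a double cover of $M$.

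Both components of $L$ generate $H_1(S^1\times S^2)$. Hence the inclusion of either boundary torus $T_0\subset\widehat M$ is a homology equivalence. Let $a\in\pi_1M$ be a meridian of $\ol A$, and let $t$ be a meridian of $J$. Then $s=a^2$ and $t$ form a basis of $H_1(\widehat M)$. The knots $L_1$ and $\tau L_1$ have the same winding number, so a sphere $\{*\}\times S^2$ gives the relation $t+\tau_*t=0$. It follows that
\[\pi_1M/[\pi_1\widehat M,\pi_1\widehat M]\cong\Gamma,\]
and that $\pi_1\partial M$ maps isomorphically onto $\langle s,t\rangle$.

\begin{defn}
The \textit{Alexander module} of $L$ is $\mathcal A_L=H_1(M;R)=H_1(\widehat M;\Lambda)$. Its order over $\Lambda$ is $\nabla_L(s,t)$.
\end{defn}

\begin{lemma}\label{module}
The module $\mathcal A_L$ is $\Lambda$-torsion, and $H_2(M;R)=0$. Moreover, $\mathcal A_L=0$ if and only if $\nabla_L\doteq1$.
\end{lemma}

\begin{proof}
The torus $T_0$ lifts to a plane, so $H_i(\widehat M;\Lambda)=H_i(\widehat M,T_0;\Lambda)$ for $i\geq1$. The manifold $\widehat M$ is built on $T_0$ from 1-handles and 2-handles, in equal numbers since $\chi(\widehat M)=0$. The two groups in question are therefore the cokernel and kernel of a square matrix over $\Lambda$ with determinant $\nabla_L$. Since $H_*(\widehat M,T_0)=0$, we have $\nabla_L(1,1)=\pm1$, so the determinant is nonzero.
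\end{proof}

\begin{example}\label{unknot}
A unit resolution of $U$ is a closed 2-braid with axis $A$. So $\widehat M$ is an annulus bundle over the circle with two boundary components. Thus $\widehat M\cong T^2\times I$ and $\nabla_L\doteq1$.
\end{example}

\subsection{Presentations} Let $\mathcal Q$ be the skew field obtained from $R$ by inverting its nonzero central elements. The central element $\delta=\nabla_L(s,t)\nabla_L(s,t^{-1})$ annihilates $\mathcal A_L$. Let $c$ and $c'$ be disjoint based loops in $M$ which lift to loops $\widetilde c$ and $\widetilde c\,'$ in the $\Gamma$-cover. Choose a 2-chain $C$ with $\partial C=\delta\widetilde c$. The \textit{equivariant linking number} is
\[\lk_\Gamma(c,c')=\delta^{-1}\sum_{g\in\Gamma}(C\cdot g\widetilde c\,')\,g\in\mathcal Q.\]
It is independent of $C$ by Lemma \ref{module}, and it is Hermitian. Its reduction modulo $R$ is the \textit{Blanchfield form} $\Bl_L\colon\mathcal A_L\times\mathcal A_L\to\mathcal Q/R$.

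\begin{defn}
Let $B$ be a Hermitian $n\times n$ matrix over $R$ which is invertible over $\mathcal Q$. We say that $B$ \textit{presents} $\Bl_L$ if $\mathcal A_L$ has generators $x_1,\dots,x_n$ with defining relations $\sum_jB_{ij}x_j=0$, such that $\Bl_L(x_i,x_j)=(B^{-1})_{ij}$ modulo $R$. The empty matrix presents the zero module.
\end{defn}

\section{Constructing invariant surfaces}\label{secConstruct}

We first construct a M\"obius band bounded by $J$ in some 4-manifold. We then simplify that manifold to $S^1\times D^3$ at the cost of adding tubes.

\subsection{4-manifolds with $\pi_1\cong\Gamma$} Let $E$ be the disk bundle over the M\"obius band with orientable total space, and let $N$ be its circle bundle. Then $N$ is aspherical, with $\pi_1N=\Gamma$ and fibre $t$. Its boundary is a torus with fundamental group $\langle s,t\rangle$. Let $\bL$ be the 1-connective quadratic $L$-theory spectrum, whose zeroth space is $G/\mathrm{TOP}$.

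\begin{theorem}\label{surgery}
\leavevmode
\begin{enumerate}[(a)]
\item The Whitehead group of $\Gamma$ vanishes. The assembly map $H_n(B\Gamma;\bL)\to L_n(R)$ is an isomorphism for $n\geq3$.
\item Consider a degree one normal map of compact 4-manifolds whose target has fundamental group $\Gamma$, and which is an $R$-homology equivalence on the boundary. If its obstruction in $L_4(R)$ vanishes, it is normally bordant rel boundary to a homotopy equivalence.
\item Let $W$ be a 4-manifold with $\pi_1W=\Gamma$. Suppose that $e_i,f_i\in\pi_2W$ satisfy $\lambda(e_i,e_j)=\lambda(f_i,f_j)=0$ and $\lambda(e_i,f_j)=\delta_{ij}$. Then the $e_i$ are represented by disjoint, framed, locally flat spheres with immersed geometrically dual spheres.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $\Gamma$ is poly-$\Z$. So its Whitehead group vanishes and its periodic assembly map is an isomorphism; see \cite[Chapter 15B]{Wall} and \cite{Ranicki}. Since $B\Gamma$ has dimension two, the periodic and 1-connective homology groups agree in degrees at least three.

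Poly-$\Z$ groups are good, so (b) is \cite[Theorem 11.3A]{FQ}. Part (c) is the sphere embedding theorem \cite[Section 20.3]{DET}. To apply it, note that the classes have even square, so they have framed immersed representatives. The Wall self-intersection numbers of these vanish because $\lambda$ does and $W$ is oriented.
\end{proof}

The next proposition follows the pattern of Davis' argument for $\Z^2$ \cite{Davis}. Boundaries of aspherical 4-manifolds with elementary amenable fundamental group are treated in general by Davis--Hillman \cite{DH}. We include a proof of the case we need.

\begin{proposition}\label{aspherical}
Let $M'$ be a compact, connected, oriented 3-manifold with torus boundary. Let $\varphi\colon\pi_1M'\to\Gamma$ be a surjection which maps $\pi_1\partial M'$ isomorphically onto $\langle s,t\rangle$, and use it to identify $\partial M'$ with $\partial N$. If $H_1(M';R)=0$, then the $\Gamma$-cover of $M'$ is acyclic, and $M'\cup N$ bounds a compact aspherical 4-manifold $W'$ with $\pi_1W'=\Gamma$. The inclusions of $M'$ and $N$ induce $\varphi$ and the identity.
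\end{proposition}

\begin{proof}
As in Lemma \ref{module}, $H_1(M';R)$ and $H_2(M';R)$ are the cokernel and kernel of a square matrix over $\Lambda$. The matrix is surjective, hence invertible. So the $\Gamma$-cover is acyclic.

Since $N$ is aspherical, $\varphi$ is induced by a map $M'\to N$ which is the given homeomorphism on the boundary. This map is an $R$-homology equivalence. Put $X=N\times I$. Gluing on the identity of $N$ gives a degree one $R$-homology equivalence
\[h\colon M'\cup N\longrightarrow N\cup N=\partial X.\]
Oriented 3-manifolds are parallelizable, so $h$ underlies a normal map. Its surgery obstruction in $L_3(R)$ is zero.

Under Poincar\'e duality, the normal invariant of $h$ is a class in $H_3(\partial X;\bL)$. The surgery obstruction is the assembly of its image in $H_3(X;\bL)$ \cite{Ranicki}. Since $X$ is a model for $B\Gamma$, this image is zero by Theorem \ref{surgery}(a). So the class comes from $H_4(X,\partial X;\bL)\cong[X,G/\mathrm{TOP}]$. By topological transversality, $h$ extends to a degree one normal map from a 4-manifold to $X$.

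The group $[X/\partial X,G/\mathrm{TOP}]\cong H_4(X;\bL)$ acts on such extensions, and it changes their obstructions in $L_4(R)$ by the assembly map. This map is onto, so some extension has zero obstruction. Theorem \ref{surgery}(b) gives $W'$.
\end{proof}

\subsection{Realizing a presentation matrix} The following handle construction adapts that of Conway--Piccirillo--Powell \cite{CPP} for the group $\Z$.

\begin{proposition}\label{realize}
Suppose that an $n\times n$ matrix $B$ presents $\Bl_L$. Then $M\cup N$ bounds a compact 4-manifold $W$ with $\pi_1W=\Gamma$, compatibly with the given maps to $\Gamma$, such that $\chi(W)=n$ and $\pi_2W$ is free with equivariant intersection form $B$.
\end{proposition}

\begin{proof}
Represent the generators $x_i$ by disjoint, framed, based knots $c_i\subset M$ which lift to the $\Gamma$-cover. Let $c_i'$ be their framing curves. The matrix $(\lk_\Gamma(c_i',c_j))$ differs from $B^{-1}$ by a Hermitian matrix over $R$.

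A crossing change between $c_i$ and $c_j$ adds $\pm g$ to the $(i,j)$ entry and $\pm g^{-1}$ to the $(j,i)$ entry, for any chosen $g\in\Gamma$. This includes the case $i=j$. A change of framing adds $\pm1$ to a diagonal entry. As $\Gamma$ has no elements of order two, every Hermitian matrix is a sum of such changes. We may therefore assume that
\[\lk_\Gamma(c_i',c_j)=(B^{-1})_{ij}.\]

Let $M^\circ$ be the exterior of the $c_i$, and let $m_i$ be their meridians. Since $H_2(M;R)=0$, there is an exact sequence
\[0\longrightarrow\bigoplus_iR\,m_i\longrightarrow H_1(M^\circ;R)\longrightarrow\mathcal A_L\longrightarrow0.\]
The class $\sum_jB_{ij}[c_j']$ vanishes in $\mathcal A_L$, so it is a combination of meridians. The coefficient of $m_l$ is its linking number with $c_l$, which is $(BB^{-1})_{il}$. Hence $m_i=\sum_jB_{ij}[c_j']$, and the $[c_j']$ generate $H_1(M^\circ;R)$. So the manifold $M'$ obtained by surgery on the $c_i$ has $H_1(M';R)=0$.

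The map to $\Gamma$ extends over the trace $T$ of the surgery, and its restriction to $M'$ satisfies the hypotheses of Proposition \ref{aspherical}. Put $W=T\cup_{M'}W'$. This is $W'$ with $n$ 2-handles attached along curves which are trivial in $\Gamma$. So $\pi_1W=\Gamma$ and $\chi(W)=n$. The $\Gamma$-covers of $M'$ and $W'$ are acyclic, and therefore
\[\pi_2W=H_2(T;R)=\ker\big(H_2(T,M;R)=R^n\to\mathcal A_L\big).\]
This kernel is free on the rows of $B$. The intersection form of a trace is the restriction of the linking matrix of the attaching link. In our basis it is $BB^{-1}\ol B{}^{\,T}=B$.
\end{proof}

\subsection{Trading second homology for tubes} Let $\mathfrak a=R(1-t)=R(1-t^{-1})$ be the kernel of the map $R\to\Z[a^{\pm1}]$ which sets $t=1$. Write $G^*=\ol G{}^{\,T}$.

\begin{lemma}\label{even}
Every Hermitian matrix with entries in $\mathfrak a$ has the form $G+G^*$, where $G$ has entries in $\mathfrak a$.
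\end{lemma}

\begin{proof}
It suffices to treat a diagonal entry $b=\ol b$. Grade $R$ by the exponent of $a$. The ideal $\mathfrak a$ is graded, so $b=b_++b_0+\ol{b_+}$, where $b_+\in\mathfrak a$ is the part of positive degree. The part $b_0\in\Z[t^{\pm1}]$ is symmetric and vanishes at $t=1$. It is thus an integer combination of the elements $(t^j-1)+\ol{(t^j-1)}$.
\end{proof}

\begin{proposition}\label{nonorientable}
Under the hypothesis of Theorem \ref{thmC}, the knot $J$ bounds a locally flat surface $\ol S\subset S^1\times D^3$ homeomorphic to a M\"obius band with $k$ orientable handles. The orientation character of $\ol S$ is the winding number modulo $2$.
\end{proposition}

\begin{proof}
Take $W$ from Proposition \ref{realize} and set $Z=W\cup_NE$. Then $\partial Z=S^1\times S^2$ and $\chi(Z)=2k$. Also $\pi_1Z=\Gamma/\langle t\rangle\cong\Z$, and this group is carried by the boundary. The zero section of $E$ is a M\"obius band with boundary $J$ and exterior $W$. Its core generates $\pi_1Z$.

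Add $k$ trivial tubes to the M\"obius band in disjoint small balls. Call the resulting surface $\ol S$ and its exterior $W_1$. In each ball, the surface is a pushed in genus one Seifert surface of the unknot, with Seifert matrix $\Theta=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Its exterior in the ball has group $\Z$ and equivariant intersection form $(1-t)\Theta^T+(1-t^{-1})\Theta$; see \cite{Ko} and \cite[Section 4]{LL}. Hence $\pi_1W_1=\Gamma$. Moreover $\pi_2W_1$ contains a copy of $\pi_2W$, and orthogonal to it are classes $u_i,v_i$ with
\[\lambda(u_i,u_j)=\lambda(v_i,v_j)=0,\qquad\lambda(u_i,v_j)=\delta_{ij}(1-t).\]

Let $e_1,\dots,e_k,f_1,\dots,f_k$ be the basis of $\pi_2W$ with Gram matrix $B$. By hypothesis, the elements $\lambda(e_i,e_j)$, $\lambda(f_i,f_j)$ and $\lambda(f_i,e_j)-\delta_{ij}$ lie in $\mathfrak a$. Use Lemma \ref{even} to write
\[(\lambda(e_i,e_j))=G+G^*,\qquad(\lambda(f_i,f_j))=G'+G'^*.\]
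Choose matrices $C$ and $C'$ over $R$ with
\[C_{ij}(1-t^{-1})=-G_{ij},\qquad C'_{ij}(1-t^{-1})=\delta_{ij}-\lambda(f_i,e_j).\]
Set $e_i'=e_i+u_i+\sum_jC_{ij}v_j$ and $f_i'=f_i+\sum_jC'_{ij}v_j$. Then
\begin{align*}
\lambda(e_i',e_j')&=\lambda(e_i,e_j)+C_{ij}(1-t^{-1})+(1-t)\ol{C_{ji}}=0,\\
\lambda(f_i',e_j')&=\lambda(f_i,e_j)+C'_{ij}(1-t^{-1})=\delta_{ij},\\
\lambda(f_i',f_j')&=(G'+G'^*)_{ij}.
\end{align*}
So the classes $e_i'$ and $f_i'-\sum_jG'_{ij}e_j'$ satisfy the hypothesis of Theorem \ref{surgery}(c). Surger the resulting $k$ spheres in $W_1$. Because they have geometric duals, the fundamental group does not change. The surface $\ol S$ now lies in a manifold $Z'$ with $\partial Z'=S^1\times S^2$ and $\chi(Z')=0$, such that $\pi_1\partial Z'\to\pi_1Z'$ is an isomorphism.

The union $Z'\cup(D^2\times S^2)$ is simply connected with Euler characteristic two. By Freedman's theorem it is $S^4$. In it, $\{0\}\times S^2$ is a 2-knot with group $\Z$, which is unknotted by \cite[Theorem 11.7A]{FQ}. Hence $Z'\cong S^1\times D^3$. Every homeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ \cite{Gluck}, so we may take this homeomorphism to be the identity on the boundary. The statement about orientations holds because the core of the M\"obius band generates $\pi_1Z'$ and the tubes lie in balls.
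\end{proof}

\subsection{The genus bounds} It remains to lift $\ol S$ and to restore the band.

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}]
By Lemma \ref{module}, Theorem \ref{thmB} is the case $k=0$ of Theorem \ref{thmC}. Let $\ol S$ be given by Proposition \ref{nonorientable}. Its preimage $S_0\subset D^4$ is invariant under the linear involution, is disjoint from the fixed disk, and has boundary $L$. It is the orientation double cover of $\ol S$. So it is connected and orientable, with $\chi(S_0)=-4k$.

The involution reverses the orientation of $S_0$, and it also reverses the orientation which $L$ inherits from $K$. Since it exchanges the two components of $L$, we can orient $S_0$ so that it induces that orientation on $L$.

In an outer collar of $S^3$, the invariant band gives a smooth invariant pair of pants from $K$ to $L$. Let $S$ be its union with $S_0$. Then $S$ is oriented, $\partial S=K$ and $\chi(S)=-4k-1$. So $S$ has genus $2k+1$. The pair of pants has a smooth invariant normal bundle. Extend its quotient over $\ol S$ by \cite[Theorem 9.3A]{FQ} and lift. This gives the normal bundle required in Definition \ref{slicedef}.
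\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Let $x=a\mu a^{-1}\mu-1\in\mathcal I$ and $U_m=U(x,m)$. Since $X_U=\Sigma\times I$, stacking is the vertex sum of $\theta$-curves. Thus $U_m=\#^mU_1$. The unknot is equivariantly slice, so $\eg(U_m)\geq1$ by Proposition \ref{notslice}.

Let $M$ be the manifold associated with a unit resolution of $U$. It contains $X_U$, because the band lies near the axis. The surgery curves are null-homologous in $X_U$, so surgery changes neither $\lk(J,\ol A)$ nor the $0$-framing of $\ol A$. Hence surgery on $\gamma(x,m)\subset M$ gives the manifold associated with a unit resolution of $U_m$.

The map $F\to\Gamma$ sends $\mu$ to $t^{\pm1}$ and sends $a$ outside $\langle s,t\rangle$. So $x$ annihilates $R$. By Example \ref{unknot} and Lemma \ref{invisible}, the unit resolution of $U_m$ has trivial Alexander module. Theorem \ref{thmB} now gives $\eg(U_m)=1$. In particular, that theorem is sharp.

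Finally, let $K_0$ be the positive untwisted Whitehead double of the right-handed trefoil. Define $K$ by tying $j$ local copies of $K_0$ into the edge $\ol{U_1}$. Since $K_0$ is topologically slice, $\#^mK$ and $U_m$ are related by an invariant concordance which is a product near the axis. Hence $\eg(\#^mK)=1$.

As an ordinary knot, $K$ is the sum of $U_1$ with $j$ copies of $K_0$ and $j$ copies of its reverse. The Ozsv\'ath--Szab\'o concordance invariant is additive, is unchanged by reversal, and bounds the smooth slice genus from below \cite{OS}. It equals $1$ on $K_0$ \cite{LivTau}. For large $j$ it is at least $1$ on $K$, and therefore at least $m$ on $\#^mK$.
\end{proof}

\end{document}
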